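\documentclass[aps,prd,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath}
\newcommand{\TV}{\mathrm{TV}}
\begin{document}

\title{Reduction of Three-Flavor Solar Neutrino Evolution to Two Flavors\\ for Arbitrary Density Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three-flavor survival probability of solar neutrinos is expressed through a two-flavor MSW probability, with no expansion in $\theta_{13}$, $\delta m^2_{21}/\delta m^2_{31}$ or the matter potential. The two-flavor problem has the usual vacuum parameters, a modified potential and a stretched path length. The error is bounded for arbitrary density profiles, jumps included, without assuming adiabaticity. For an extended source it is at most $\ell^2$ plus a small explicit term, where $\ell$ is the angle swept by the third matter eigenstate. The coefficient of $\ell^2$ cannot be lowered. At 10 MeV the bound is $1.2\times10^{-4}$ for every monotonic profile up to the central solar density, whatever its length. A gradient estimate improves this to $1.3\times10^{-8}$ for the exponential profile, and an unaveraged version gives $1.5\times10^{-6}$ for a layered Earth. The stretching is shown to be necessary. Any formula that modifies only the potential and the weights, as the existing ones do, is wrong by more than $0.03$ for some monotonic profile, however small the nonzero value of $\theta_{13}$.
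\end{abstract}
\maketitle

\section{Introduction}

Neutrino physics has become a precision subject since SNO \cite{SNO} and KamLAND \cite{KamLAND} singled out the large mixing angle solution. At that time Balantekin and Y\"uksel \cite{BY} could infer from solar and KamLAND data only that $\cos^4\theta_{13}>0.8$. This angle has since been measured with reactors \cite{DayaBay}, and the first JUNO data have sharpened $\theta_{12}$ and $\delta m^2_{21}$ \cite{Esteban,NuFit}. With the parameters known, solar neutrinos can be used to probe the Sun and the Earth. For that purpose one needs propagation formulas whose accuracy does not rest on an assumed density profile.

Most solar analyses use the reduction formula \cite{KP,FLM}
\begin{equation}\label{std}
P\simeq\cos^4\theta_{13}\,P_2\big[V\cos^2\theta_{13}\big]+\sin^4\theta_{13},
\end{equation}
where $V=\sqrt2G_FN_e$ and $P_2$ is the two-flavor survival probability in the indicated potential. Ref.~\cite{BY} calculated corrections to the last term in powers of $2EV/\delta m^2_{31}$. The work closest to ours is that of Lim, Ogure and Tsujimoto \cite{LOT}. By a density-dependent 1--3 rotation they corrected both weights and the potential in Eq.~(\ref{std}). They discarded the remaining couplings on order-of-magnitude grounds and tested the result numerically on an exponential profile. Goswami and Smirnov \cite{GS} treated adiabatic propagation, and the departures from adiabaticity in a smooth Sun were estimated in Ref.~\cite{HLS}. For constant density, successive rotations give very accurate expressions \cite{DMP}. Analytic treatments of the day--night effect take $\nu_3$ to be unaffected by the Earth \cite{BOS,GS}. A recent numerical test of Eq.~(\ref{std}) is given in Ref.~\cite{Magnus}. We know of no error bound for a solar reduction formula that holds for general profiles.

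Our first aim is to give a reduction formula together with such a bound. Our second is to show that the bound is optimal, and that the earlier formulas cannot satisfy one like it. We use Kato's parallel transport \cite{Kato} and the integration by parts familiar from adiabatic theorems \cite{JRS}. A bound on the two-flavor jump probability by the variation of the mixing angle appears in Ref.~\cite{BGG}. Differential equations in $V$ for the matter parameters, and an invariant that we use, are known from Refs.~\cite{CKL,XZZ}.

The formula, Eq.~(\ref{main}), is derived in Section II. The error bounds, Eqs.~(\ref{B1})--(\ref{B4}), are proved in Section III. Section IV evaluates them for the Sun and the Earth and establishes the two optimality statements. We make no new fit to data, and all numbers quoted follow directly from the formulas given.

\section{Reduction of the Evolution in Matter}

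We write $s$, $c$, $t$ for the sine, cosine and tangent of $\theta_{13}$, and $s_{12}$, $c_{12}$ for the sine and cosine of $\theta_{12}$. Both angles lie strictly between $0$ and $\pi/2$. In the mass basis, with a suitable choice of phases, the MSW equation \cite{W,MS} reads
\begin{equation}\label{msw}
i\Psi'=H\big(V(x)\big)\Psi,\qquad H(V)=\mathrm{diag}(E_1,E_2,E_3)+Vuu^T,\qquad u=(c\,c_{12},\,c\,s_{12},\,s)^T .
\end{equation}
Here $u$ is the electron neutrino. A prime denotes $d/dx$ and a dot will denote $d/dV$. We set $w_i=u_i^2$ and
\begin{equation}
\Delta_{ij}=E_i-E_j=\frac{\delta m^2_{ij}}{2E},\qquad B_0=\Delta_{21}s_{12}c_{12}>0,\qquad D_0=\Delta_{31}\Delta_{32}>0 .
\end{equation}
Both mass orderings are allowed. The profile $V(x)$ on $[0,X]$ consists of finitely many continuously differentiable pieces, with possible jumps between them, and vanishes near $X$.

Let $S$ be the evolution matrix of Eq.~(\ref{msw}). For a neutrino produced at $x$ we study
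\begin{equation}\label{Pdef}
P(x)=u^TS(X,x)^\dagger\,{\cal O}\,S(X,x)\,u ,
\end{equation}
where ${\cal O}$ is any Hermitian matrix with $0\le{\cal O}\le1$ that does not connect $\nu_3$ to $\nu_{1,2}$. The survival probability, with the atmospheric phase averaged on the way to the Earth, corresponds to ${\cal O}=c^2vv^T+s^2\nu_3\nu_3^T$ with $v=(c_{12},s_{12},0)^T$. If the 1--2 phase is averaged as well, ${\cal O}=\mathrm{diag}(w_1,w_2,w_3)$.

The determinant
\begin{equation}\label{K}
K=\det(u,\,Hu,\,H^2u)
\end{equation}
does not depend on $V$, because the terms containing $V$ add to each column a combination of the preceding ones. At $V=0$ it is a nonzero Vandermonde determinant. Hence the eigenvalues of $H(V)$ never cross, and no eigenvector is orthogonal to $u$. Let $\lambda(V)$ be the eigenvalue with $\lambda(0)=E_3$, and let $\chi(V)$ be its real unit eigenvector, with $\chi(0)=\nu_3$. We write $\chi\cdot u=\sqrt p=\sin\vartheta$, so that $0<p<1$.

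In the plane orthogonal to $\chi$ we take as basis the columns of the $3\times2$ matrix $N(V)$ defined by
\begin{equation}\label{frame}
\dot N=-\chi y^T,\qquad y=N^T\dot\chi,\qquad N(0)=(v,\,v_\perp),
\end{equation}
with $v_\perp=(-s_{12},c_{12},0)^T$. This keeps $(N,\chi)$ orthonormal, and $\dot\chi=Ny$. We introduce
\begin{equation}
h=N^THN,\qquad \Omega=\lambda-h,\qquad D=\det\Omega>0,\qquad
\varepsilon=N^Tu=\sqrt{1-p}\,(\cos\eta,\,\sin\eta)^T ,
\end{equation}
where $\eta(0)=0$. Differentiating $H\chi=\lambda\chi$ and the definitions, and using $\chi^THN=0$, gives
\begin{equation}\label{flow}
\dot\lambda=p,\qquad \Omega y=\sqrt p\,\varepsilon,\qquad \dot h=\varepsilon\varepsilon^T,\qquad
\dot\varepsilon=-\sqrt p\,y,\qquad \frac{d\sqrt p}{dV}=y\cdot\varepsilon .
\end{equation}

These equations can be solved with one quadrature. The root $\lambda$ of the characteristic cubic determines
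\begin{equation}
\frac1p=V^2\sum_i\frac{w_i}{(\lambda-E_i)^2},\qquad D=\frac{d}{dz}\det(z-H)\Big|_{z=\lambda}.
\end{equation}
In the basis formed by $(\cos\eta,\sin\eta)$ and $(-\sin\eta,\cos\eta)$, let $h$ have diagonal elements $h_\parallel$, $h_\perp$ and off-diagonal element $B$. The values of $u^THu$ and of the trace give
\begin{equation}
h_\parallel=\frac{\sum_iw_iE_i+V-p\lambda}{1-p},\qquad h_\perp=\sum_iE_i+V-\lambda-h_\parallel .
\end{equation}
In Eq.~(\ref{K}) we may replace $H^2u$ by $(H-\lambda_1)(H-\lambda_2)u=\sqrt p\,D\chi$, where $\lambda_{1,2}$ are the eigenvalues of $h$. This yields $K=(1-p)\sqrt p\,BD$, the invariant of Ref.~\cite{XZZ}. Also, Eq.~(\ref{flow}) gives $\dot\varepsilon=-p\,\Omega^{-1}\varepsilon$, whose component orthogonal to $\varepsilon$ is $\dot\eta=-pB/D$. Therefore
\begin{equation}\label{eta}
B=\frac{c^2s\,B_0D_0}{(1-p)\sqrt p\,D},\qquad
\eta(V)=-c^2s\,B_0D_0\int_0^V\frac{\sqrt p\;dV}{(1-p)D^2}.
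\end{equation}

We now substitute $\Psi=N\varphi+\chi\varphi_3$ into Eq.~(\ref{msw}). The result is exact:
\begin{equation}\label{comoving}
i\begin{pmatrix}\varphi\\ \varphi_3\end{pmatrix}'=
\begin{pmatrix}h&-ik\\ ik^T&\lambda\end{pmatrix}
\begin{pmatrix}\varphi\\ \varphi_3\end{pmatrix},\qquad k=V'y .
\end{equation}
The reduction consists of omitting $k$, and nothing else. Let $U$ be the $2\times2$ evolution matrix generated by $h(V(x))$. Let $A_X$ and $\beta_X$ be the $2\times2$ and $1\times1$ blocks of ${\cal O}$. The reduced probability is
\begin{equation}\label{PR}
P_R(x)=\varepsilon^TA_0(x)\,\varepsilon+p\,\beta_X,\qquad A_0(x)=U(X,x)^\dagger A_X\,U(X,x),
\end{equation}
with $\varepsilon$ and $p$ evaluated at the production point.

The evolution generated by $h$ is an ordinary two-flavor problem. Integrating $\dot h=\varepsilon\varepsilon^T$ shows that, up to a multiple of the identity,
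\begin{equation}\label{h2}
h=\frac g2\begin{pmatrix}W-\Delta_{21}\cos2\theta_{12}&\Delta_{21}\sin2\theta_{12}\\
\Delta_{21}\sin2\theta_{12}&\Delta_{21}\cos2\theta_{12}-W\end{pmatrix},
\end{equation}
where
\begin{align}
g(V)&=1+\frac1{2B_0}\int_0^V(1-p)\sin2\eta\;dV,\label{g}\\
g\,\big(W-\Delta_{21}\cos2\theta_{12}\big)&=-\Delta_{21}\cos2\theta_{12}+\int_0^V(1-p)\cos2\eta\;dV .\label{Wdef}
\end{align}
We show below that $g$ is very close to one at solar energies. It can then be absorbed into the path length, and the survival probability becomes
\begin{equation}\label{main}
P_R=\cos^2\theta_{13}\,(1-p)\;P_2\big[W(V),\ d\tau=g(V)\,dx;\ \eta\big]+\sin^2\theta_{13}\;p .
\end{equation}
Here $P_2$ is the two-flavor probability to find $\nu_e$, with vacuum parameters $\delta m^2_{21}$ and $\theta_{12}$, potential $W$ and path length $\tau$. The initial state is $(\cos\eta,\sin\eta)$ in the flavor basis. Both $p$ and $\eta$ are taken at the production point.

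To compare with earlier work, set $1/\Delta_e=c_{12}^2/\Delta_{31}+s_{12}^2/\Delta_{32}$. Then Eqs.~(\ref{flow}), (\ref{eta}), (\ref{g}) and (\ref{Wdef}) give
\begin{align}
p&=s^2+\frac{2s^2c^2V}{\Delta_e}+O(V^2),&
W&=c^2V-s^2c^2V^2\left(\frac1{\Delta_e}+\frac{\Delta_{21}\cos2\theta_{12}}{2D_0}\right)+O(V^3),\nonumber\\
\eta&=-\frac{s^2B_0V}{D_0}+O(V^2),& g&=1-\frac{s^2c^2V^2}{2D_0}+O(V^3).
\end{align}
The leading terms reproduce Eq.~(\ref{std}). The change of $p$ adds $2s^2c^2(V/\Delta_e)(s^2-c^2P_2)$. Ref.~\cite{BY} has the part proportional to $s^4$ but not the part proportional to $P_2$, which has the opposite sign and is more than ten times larger. That part and the leading correction to $W$ were found in Ref.~\cite{LOT}; see also Ref.~\cite{GS}. The formula of Ref.~\cite{LOT} has $\eta=0$ and $g=1$. The leading deviation of $g$ from one is among the terms dropped there, and it appears for constant density in Ref.~\cite{DMP}.

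The matrix $h$ carries the exact light eigenvalues and eigenvectors of $H$. Thus, when $P_2$ is adiabatic and averaged, Eq.~(\ref{main}) equals the full three-flavor adiabatic expression $\sum_i|U_{ei}|^2|U^m_{ei}|^2$.

\section{Error Analysis}

The error will be measured by the angle that $\chi$ sweeps along the path,
\begin{equation}
\ell(x)=\int_x^X|k|\,dx'=\int_x^X|y|\,|dV|,\qquad \ell\equiv\ell(0).
\end{equation}
Angular brackets denote the average over production points with a normalized density $f$ on $[0,X]$. We take $f$ to be zero outside this interval and of finite total variation $\TV(f)$, and define
\begin{equation}\label{kappa}
\kappa=\sup|y|\;\TV(f)+\sup f\int_0^X|\dot y|\,|dV| .
\end{equation}
This quantity is of the order of $s$ times the ratio of the atmospheric oscillation length to the size of the source. At a jump, all integrals and suprema include the intermediate values of $V$.

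It is enough to treat continuous profiles. Indeed, replacing each jump by a short linear ramp does not increase $\ell$ or $\kappa$. The matrices $S$ and $U$ converge as the ramps shrink, since they depend continuously on $V$ in the $L^1$ norm.

We follow the observable backward from $X$. In the frame $(N,\chi)$ write
\begin{equation}
S(X,x)^\dagger{\cal O}\,S(X,x)=\begin{pmatrix}A&r\\ r^\dagger&\beta\end{pmatrix},\qquad M=A-\beta .
\end{equation}
This matrix lies between $0$ and $1$, so $\|M\|\le1$. At $x=X$ we have $A=A_X$, $\beta=\beta_X$ and $r=0$. Eq.~(\ref{comoving}) gives
\begin{align}
A'&=-i[h,A]-kr^\dagger-rk^T,\qquad \beta'=2\,\mathrm{Re}\,k^Tr,\label{Aeq}\\
r'&=i\Omega r+Mk .\label{req}
\end{align}
Since $u=(\varepsilon,\sqrt p)$ in this frame, the error is exactly
\begin{equation}\label{split}
P-P_R=\big[\varepsilon^T(A-A_0)\varepsilon+p\,(\beta-\beta_X)\big]+2\sqrt p\;\mathrm{Re}\,\varepsilon^Tr .
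\end{equation}
The homogeneous parts of Eqs.~(\ref{Aeq}) and (\ref{req}) are unitary. Integrating from $X$ we therefore obtain
\begin{equation}\label{basic}
|r(x)|\le\ell(x),\qquad
\max\big(\|A-A_0\|,\,|\beta-\beta_X|\big)\le2\int_x^X|k||r|\,dx'\le\ell(x)^2 .
\end{equation}
As $|\varepsilon|^2+p=1$, the square bracket in Eq.~(\ref{split}) obeys the second of these bounds too. It remains to control the last term of Eq.~(\ref{split}), which is of first order in $\ell$.

For a fixed production point this term can be calculated. Let $r_1$ solve Eq.~(\ref{req}) with $M$ replaced by $M_0=A_0-\beta_X$, and with $r_1(X)=0$. Since $M_0(x')=U(x',x)M_0(x)U(x',x)^\dagger$, the contribution of $r_1$ to Eq.~(\ref{split}) is
\begin{equation}\label{C}
C(x)=-2\sqrt p\;\mathrm{Re}\left[\varepsilon^TM_0(x)\int_x^Xe^{-i\int_x^{x'}\lambda}\;U(x',x)^\dagger\,y\;dV(x')\right].
\end{equation}
This involves only the two-flavor evolution. For layers of constant density it is a finite sum over the boundaries. By Eq.~(\ref{basic}), $\|M-M_0\|\le2\ell(x)^2$, so that $|r-r_1|\le\frac23\ell(x)^3$. Using $2\sqrt{p(1-p)}\le1$ we arrive at our first bound, valid for every profile and every production point:
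\begin{equation}\label{B1}
|P-P_R-C|\le\ell^2+\tfrac23\,\ell^3 .
\end{equation}

For an extended source the first-order term nearly cancels, even if the profile is rough. From Eqs.~(\ref{flow}) and (\ref{req}),
\begin{equation}
\sqrt p\,\varepsilon^Tr=y^T\Omega r=-i\,y^Tr'+iV'\,y^TMy .
\end{equation}
The last term is purely imaginary, because $M$ is Hermitian and $y$ is real. Hence, after an integration by parts,
\begin{equation}\label{avg}
\big|\big\langle2\sqrt p\,\mathrm{Re}\,\varepsilon^Tr\big\rangle\big|
=2\left|\int f\,y^T\,\mathrm{Im}\,r'\,dx\right|\le2\sup|r|\;\TV(fy)\le2\kappa\sup|r| .
\end{equation}
Together with Eq.~(\ref{basic}) this gives our second bound, again valid for every profile:
\begin{equation}\label{B2}
\big|\langle P\rangle-\langle P_R\rangle\big|\le\ell^2+2\ell\kappa .
\end{equation}
Neither bound involves the length of the path or the steepness of the profile.

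Much smaller bounds hold when $V$ is continuous and $V'$ has finite total variation. Define $\mu=\Omega^{-1}k$, which vanishes at $X$. By Eq.~(\ref{Aeq}),
\begin{equation}
M'=i[\Omega,M]-Q,\qquad Q=kr^\dagger+rk^T+2\,\mathrm{Re}\,k^Tr,\qquad \|Q\|\le4|k||r| .
\end{equation}
In the equation for $\tilde r=r-iM\mu$ the source $Mk$ cancels, leaving
\begin{equation}
\tilde r'=i\Omega\tilde r+iQ\mu-iM\mu' .
\end{equation}
Jumps of $\mu$ are included in $\mu'$. It follows that
\begin{equation}
|r(x)|\le|\mu(x)|+\TV(\mu)+4\int_x^X|k||\mu||r|\,dx' ,
\end{equation}
and Gronwall's inequality yields
\begin{equation}\label{zeta}
\sup|r|\le\zeta\equiv\big[\sup|\mu|+\TV(\mu)\big]\,e^{4\ell\sup|\mu|} .
\end{equation}
Inserting this into Eqs.~(\ref{split}), (\ref{basic}) and (\ref{avg}), we find
\begin{align}
|P-P_R|&\le2\zeta\,\big(\ell+\sqrt{p(1-p)}\,\big),\label{B3}\\
\big|\langle P\rangle-\langle P_R\rangle\big|&\le2\zeta\,(\ell+\kappa).\label{B4}
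\end{align}
The 1--2 splitting never occurs in a denominator, so the two-flavor evolution may be as nonadiabatic as one likes.

We finally express these quantities through vacuum parameters. Let
\begin{equation}
\Delta=\min\big(|\Delta_{31}|,|\Delta_{32}|\big),\qquad \xi=|V|/\Delta<1 .
\end{equation}
Every eigenvalue of $H$ grows with $V$ at a rate between $0$ and $1$. Therefore $|\lambda-\lambda_i|\ge|\Delta_{3i}|(1-\xi)$, and
\begin{equation}
\|\Omega^{-1}\|\le\frac1{\Delta(1-\xi)},\qquad D\ge D_0(1-\xi)^2 .
\end{equation}
Eq.~(\ref{flow}) then gives $|\dot\vartheta|\le|y|\le\sin\vartheta\cos\vartheta/[\Delta(1-\xi)]$. Integrating the resulting inequality for $\ln\tan\vartheta$ we get
\begin{equation}\label{ybound}
\tan\vartheta\le\frac t{1-\xi},\qquad |y|\le\frac t{\Delta(1-\xi)^2}.
\end{equation}
For a profile that falls monotonically from $\xi=\xi_0$ to zero, this implies
\begin{equation}\label{lbound}
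\ell\le\frac{\xi_0\tan\theta_{13}}{1-\xi_0}.
\end{equation}
If the profile first rises to $\xi_0$ and then falls, the bound is doubled.

Next, $\dot\Omega=p-\varepsilon\varepsilon^T$ has norm at most one. Differentiating $\Omega y=\sqrt p\,\varepsilon$ gives $\Omega\dot y=-2\dot\Omega y$. With $z=\Omega^{-1}y$, so that $\mu=V'z$, we obtain
\begin{equation}\label{dbound}
|\dot y|\le\frac{2t}{\Delta^2(1-\xi)^3},\qquad
|z|\le\frac t{\Delta^2(1-\xi)^3},\qquad
|\dot z|\le\frac{3t}{\Delta^3(1-\xi)^4}.
\end{equation}
Lastly $\sqrt p/(1-p)\le t/[c(1-\xi)^2]$, so Eqs.~(\ref{eta}) and (\ref{g}) give
\begin{equation}\label{gbound}
|\eta|\le\frac{s^2B_0\,\xi}{\Delta(1-\xi)^6},\qquad |g-1|\le\frac{s^2\xi^2}{2(1-\xi)^6}.
\end{equation}

\section{Results and Conclusions}

We use the representative values $\sin^2\theta_{12}=0.31$, $\sin^2\theta_{13}=0.0222$, $\delta m^2_{21}=7.5\times10^{-5}$ eV$^2$, and $2.4\times10^{-3}$ eV$^2$ for the smaller of $|\delta m^2_{31}|$ and $|\delta m^2_{32}|$. We take $E=10$ MeV; the bounds decrease at lower energies. For the largest potential we take $V_0=7.8\times10^{-12}$ eV, corresponding to the center of the Sun. Then $1/\Delta=1.64$ km and $\xi_0=0.065$, and
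\begin{equation}\label{num}
p\le0.026,\qquad |\eta|\le3.2\times10^{-5},\qquad |g-1|\le7.1\times10^{-5}.
\end{equation}

We first consider an arbitrary monotonic profile, for which $\ell\le0.0105$. Let $f$ have a single peak of height at most $1/d$, with the conservative value $d=10^4$ km. Eqs.~(\ref{kappa}), (\ref{ybound}) and (\ref{dbound}) give
\begin{equation}
\kappa\le\frac t{\Delta d}\left[\frac3{(1-\xi_0)^2}-1\right]\le6.1\times10^{-5}.
\end{equation}
By Eq.~(\ref{B2}), the averaged error of Eq.~(\ref{main}) is below $1.2\times10^{-4}$ for all such profiles. For neutrinos produced on the far side of the Sun, $\ell$ is at most twice as large.

We next take $V=V_0e^{-x/r_0}$ with $r_0=R_\odot/10.54$ \cite{Bahcall}, cut off continuously at a distance that is sent to infinity. Here $\mu'=zV''+\dot zV'^2$. By Eq.~(\ref{dbound}), both $\sup|\mu|$ and $\TV(\mu)$ are at most
\begin{equation}
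\frac{t\,\xi_0}{\Delta r_0(1-\xi_0)^3}\le3.0\times10^{-7}.
\end{equation}
Eqs.~(\ref{B3}) and (\ref{B4}) bound the error by $2.1\times10^{-7}$ for a fixed production point and by $1.3\times10^{-8}$ after averaging. For comparison, the first-order correction to Eq.~(\ref{std}) is about $8\times10^{-4}$ at this density.

The same results cover the Earth. Since $H$ is real and symmetric, $S^T$ is the evolution matrix of the reversed profile. The probability $P_{ie}$ for $\nu_i$ to be detected as $\nu_e$ is therefore given by Eq.~(\ref{Pdef}), with $x=0$ at the detector and ${\cal O}$ the projector on $\nu_i$. Suppose the density along the chord rises to one maximum and then falls, with any number of jumps, and that $V\le4.8\times10^{-13}$ eV. Then $\xi\le0.004$ and $\ell\le1.22\times10^{-3}$. By Eq.~(\ref{B1}), $P_R+C$ gives $P_{ie}$ to within $1.5\times10^{-6}$. The night-time survival probability follows by using ${\cal O}=\mathrm{diag}(P_{ie})$ for the passage through the Sun, and the two errors add.

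We now show that the term $\ell^2$ in Eq.~(\ref{B2}) cannot be improved. Take ${\cal O}=\mathrm{diag}(w_i)$ and a single slab of small constant potential $V$. Let the source fill the slab uniformly, and let its length go to infinity, so that $\kappa\to0$. Then
\begin{equation}
\langle P\rangle\to\sum_{i,j}w_i^m\,T_{ij}\,w_j ,
\end{equation}
where $w_i^m=|U^m_{ei}|^2$ and $T_{ij}$ is the squared overlap of the $i$th matter eigenstate with $\nu_j$. For $i\ne j$, perturbation theory gives $T_{ij}=V^2w_iw_j/\Delta_{ij}^2+O(V^3)$. Since each row of $T$ sums to one,
\begin{equation}
\langle P\rangle\to\sum_iw_i^mw_i-V^2\sum_{i<j}\frac{w_iw_j(w_i-w_j)^2}{\Delta_{ij}^2}+O(V^3).
\end{equation}
The same calculation with $h$ gives $\langle P_R\rangle$, with only the pair $(1,2)$ in the second sum. We also have $\ell^2=V^2w_3\sum_{i=1,2}w_i/\Delta_{3i}^2+O(V^3)$. Hence
\begin{equation}
\lim_{V\to0}\frac{\langle P_R\rangle-\langle P\rangle}{\ell^2}
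=\frac{\sum_{i=1,2}(w_i-w_3)^2\,w_i/\Delta_{3i}^2}{\sum_{i=1,2}w_i/\Delta_{3i}^2}.
\end{equation}
This ratio is about $0.3$ for the physical parameters, so the bound has the right order. It tends to one as $\theta_{12},\theta_{13}\to0$, so no coefficient smaller than one holds for all mixing angles.

It remains to show that the factor $g$ cannot be dispensed with. Consider any formula
\begin{equation}\label{class}
P\simeq a_0+a_1\,P_2\big[F(V)\big],
\end{equation}
where $P_2$ has the usual vacuum parameters and the unstretched length. The function $F$ is arbitrary, and so are the weights $a_0$ and $a_1$, provided they depend on the profile only through the density at production. Eq.~(\ref{std}) and the formulas of Refs.~\cite{BY,LOT} are of this type. We keep the parameters chosen above, but allow any value $0<\sin^2\theta_{13}\le0.0222$, for which Eq.~(\ref{num}) still holds.

By Eq.~(\ref{num}), the right side of Eq.~(\ref{Wdef}) changes sign at some $V_1$ between $0$ and $V_0$. At this resonance the exact light splitting is $\omega=2B_0\,g(V_1)$. Eq.~(\ref{eta}) shows that $\eta<0$ for $V>0$, so Eq.~(\ref{g}) gives $g(V_1)<1$. Thus
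\begin{equation}\label{gap}
\omega<\Delta_{21}\sin2\theta_{12}\le\omega' ,
\end{equation}
where $\omega'$ is the two-flavor splitting in the potential $F(V_1)$. The true splitting at resonance is smaller than any that Eq.~(\ref{class}) can produce.

Take a monotonic profile with two steps. A long slab at $V_0$, filled uniformly by the source, is followed by a slab of length $L$ at $V_1$ and then by vacuum. Let ${\cal O}=\mathrm{diag}(w_i)$, and let $\theta_0$ be the mixing angle of $h(V_0)$. As the first slab becomes long, the average leaves an incoherent mixture of its eigenstates, with two-flavor polarization $\cos2(\theta_0+\eta)$. In the second slab the mixing is maximal, so the part $\cos2\theta_0$ of this polarization precesses with frequency $\omega$. Projecting it on the vacuum eigenstates, and these on $\nu_e$, gives two factors of $\cos2\theta_{12}$. Therefore
\begin{equation}
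\langle P_R\rangle\to q_0+q_1\cos\omega L,\qquad
q_1=\tfrac12c^2(1-p)\cos2(\theta_0+\eta)\cos2\theta_0\,\cos^22\theta_{12},
\end{equation}
with $p$ and $\eta$ taken at $V_0$ and $q_0$ independent of $L$. Eqs.~(\ref{Wdef}) and (\ref{num}) give $|\cos2\theta_0|\ge0.87$, and hence $q_1\ge0.05$.

In the same limit Eq.~(\ref{class}) predicts $q_0'+q_1'\cos\omega'L$. Since $\omega'\ne\omega$, the mean square of the difference over all $L$ is at least $q_1^2/2$. For some $L$ the two predictions thus differ by at least $0.035$. But $\langle P_R\rangle$ is within $1.2\times10^{-4}$ of the true probability for every $L$. We conclude that each formula of the type (\ref{class}) is wrong by more than $0.03$ for some monotonic profile, however small $\theta_{13}$ is. The lengths in this example can far exceed the solar radius. Its purpose is to show that an error bound independent of the length requires the stretching in Eq.~(\ref{main}).

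For a smooth standard Sun our formula agrees with the known adiabatic result, and these corrections are far below present experimental errors. What is new is that the reduction to two flavors now has a proven accuracy for any profile, including those with density waves or sharp layers in which the 1--2 evolution is not adiabatic. Studies of such structures can use a two-flavor calculation with the functions $W$, $g$, $\eta$ and $p$, and take the remaining three-flavor error from Eqs.~(\ref{B1})--(\ref{B4}).

\end{document}
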